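# Convexity of metric adjusted skew information directly from operator monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that every metric adjusted skew information is convex in the state, which generalizes the Wigner–Yanase–Dyson–Lieb theorem. We give a short self-contained proof. A one-line algebraic identity yields an operator inequality that does not involve the metric. Applying an operator monotone function to both sides gives the theorem. The proof uses no integral representation, no operator convexity or concavity, no operator Jensen inequality and no data-processing theorem.

## 1. The theorem and earlier proofs

Give $M_n=M_n(\mathbb C)$ the inner product $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. Let $f:(0,\infty)\to(0,\infty)$ be *operator monotone*: $f$ is continuous, and $0<P\le Q$ implies $f(P)\le f(Q)$ for matrices of any size. Put

$$c(x,y)=\frac1{y\,f(x/y)}.$$

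For $\rho>0$, let $L_\rho$ and $R_\rho$ be left and right multiplication by $\rho$, and define

$$K_\rho(X)=\langle X,c(L_\rho,R_\rho)X\rangle=\sum_{i,j}c(p_i,p_j)\,|X_{ij}|^2. \tag{1}$$

Here the $p_i$ are the eigenvalues of $\rho$, and matrix entries are taken in an orthonormal eigenbasis.

The function $c$ is a *regular Morozova–Chentsov function* if $f$ is symmetric, meaning $f(t)=tf(1/t)$, and regular, meaning $f(0):=\lim_{t\downarrow0}f(t)>0$. The *metric adjusted skew information* of a self-adjoint $A\in M_n$ is then

$$I_\rho(A)=\frac{f(0)}2\,K_\rho\bigl(i[\rho,A]\bigr).$$

**Theorem** (Hansen [5, Theorem 3.7]). *For every regular Morozova–Chentsov function and every self-adjoint $A\in M_n$, the map $\rho\mapsto I_\rho(A)$ is convex on the positive definite density matrices.*

We prove the following stronger statement, which is also known [8, Theorem 7]. For every positive operator monotone $f$, all $\rho_1,\rho_2>0$ and all $X_1,X_2\in M_n$,

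$$K_{\rho_1+\rho_2}(X_1+X_2)\le K_{\rho_1}(X_1)+K_{\rho_2}(X_2). \tag{2}$$

### Earlier proofs

Lieb [11] proved the Wigner–Yanase–Dyson case. For general $f$ there are four established routes.

1. **Integral representation.** Hansen [5] decomposes $c$ using Löwner's theorem. He then applies the Lieb–Ruskai inequality, concavity of the harmonic mean, and a theorem transferring two-variable operator convexity to traces.

2. **Operator convexity.** The elementary proof of Cai and Hansen [1] avoids Löwner's theorem. It shows that $(t-1)^2/f(t)$ is operator convex, using three results of Hansen and Pedersen [7] and operator convexity of the inverse. It then applies Effros's perspective theorem [3], which rests on the operator Jensen inequality.

3. **Concavity followed by inversion.** One first proves that $J_\rho=R_\rho f(L_\rho R_\rho^{-1})$ is concave in $\rho$. This uses either operator concavity of $f$ and the perspective theorem, or the Kubo–Ando theory of means [10]. Joint convexity of $(J,\xi)\mapsto\langle\xi,J^{-1}\xi\rangle$ then gives (2). See Hiai and Petz [8], and Hansen [6], where the argument is written for the $\chi^2$-divergence.

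4. **Data processing.** Inequality (2) is a special case of the monotonicity of $K$ under quantum channels, due to Petz [16]. The work then lies in that theorem. Its proofs establish an inequality for $J_\rho$, by a Jensen-type inequality [4] or by Löwner's theorem, and transfer it to $J_\rho^{-1}$ by an inversion lemma. See [16], [8] and [2, Section 4].

### What is new

The contribution is the proof in Section 2. Each route above first converts monotonicity of $f$ into another property: an integral formula, operator concavity or convexity, or a Jensen inequality. Our proof needs no such conversion, either cited or reproved. It also needs no inequality for $J_\rho$, so the transfer to $J_\rho^{-1}$ disappears as well.

Its only prerequisites are the finite-dimensional spectral theorem and the fact that inversion reverses order. The latter holds because, for $P,Q>0$,

$$P\le Q\iff\|P^{1/2}Q^{-1/2}\|\le1\iff\|Q^{-1/2}P^{1/2}\|\le 1\iff Q^{-1}\le P^{-1}.$$

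Some ingredients are borrowed. The isometry $U^*$ below is the direct-sum form of Petz's isometry [15, 14]. Inequality (5), which we prove, is equivalent to the trace form of the Kiefer–Lieb–Ruskai inequality [9, 12]. The idea of applying an operator monotone function to an inequality between modular-type operators appears in proofs of entropy inequalities; see [17], and Lin, Kim and Hsieh [13], who also use two isometries. To my knowledge, the argument below has not been given for Hansen's theorem or for (2).

## 2. The proof

**Step 1: rewrite $K$.** Put $g(t)=1/f(1/t)$. Since inversion reverses order, $g$ is operator monotone. Set $g(0)=\lim_{t\downarrow0}g(t)\ge0$. Then $g(P)\le g(Q)$ whenever $0\le P\le Q$, as one sees by adding $\varepsilon 1$ to both matrices and letting $\varepsilon\downarrow0$.

For $\rho>0$, define an operator on $M_n$ by

$$T_\rho Y=\rho^{-1/2}\,Y\rho^{1/2}.$$

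The matrix units of an eigenbasis of $\rho$ form an orthonormal eigenbasis of $T_\rho$, with eigenvalues $(p_j/p_i)^{1/2}$. In particular $T_\rho$ is positive definite. Since $c(x,y)=g(y/x)/y$, formula (1) reads

$$K_\rho(X)=\bigl\langle X\rho^{-1/2},\;g(T_\rho^2)(X\rho^{-1/2})\bigr\rangle. \tag{3}$$

**Step 2: an identity.** Let $\rho=\rho_1+\rho_2$ and $a_k=\rho^{-1/2}\rho_k^{1/2}$, so that $a_1a_1^*+a_2a_2^*=1$. Define $U,W:M_n\oplus M_n\to M_n$ by

$$U(Y_1,Y_2)=Y_1a_1^*+Y_2a_2^*,\qquad W(Y_1,Y_2)=a_1Y_1+a_2Y_2.$$

Their adjoints are $U^*Z=(Za_1,Za_2)$ and $W^*Z=(a_1^*Z,a_2^*Z)$. Hence $UU^*=WW^*=1$, so $U^*U$ and $W^*W$ are orthogonal projections.

Write $T=T_\rho$ and $D=T_{\rho_1}\oplus T_{\rho_2}$. Then

$$TU=WD, \tag{4}$$

because both sides send $(Y_1,Y_2)$ to $\rho^{-1/2}\bigl(Y_1\rho_1^{1/2}+Y_2\rho_2^{1/2}\bigr)$. Therefore

$$U^*T^2U=DW^*WD\le D^2. \tag{5}$$

**Step 3: apply $g$.** Since $U^*$ is an isometry, $U^*T^2U$ is a copy of $T^2$ on the range of $U^*$ and is zero on the orthogonal complement. Thus

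$$g(U^*T^2U)=U^*g(T^2)U+g(0)(1-U^*U).$$

As $g(0)\ge0$ and $g$ is operator monotone, (5) gives

$$U^*g(T^2)U\le g(U^*T^2U)\le g(D^2). \tag{6}$$

Take $Y=(X_1\rho_1^{-1/2},\,X_2\rho_2^{-1/2})$. Then $UY=(X_1+X_2)\rho^{-1/2}$, and (3) and (6) give

$$K_\rho(X_1+X_2)=\langle UY,g(T^2)UY\rangle\le\langle Y,g(D^2)Y\rangle=K_{\rho_1}(X_1)+K_{\rho_2}(X_2).$$

This is (2).

Finally, choosing $X_k=i[\rho_k,A]$ gives $I_{\rho_1+\rho_2}(A)\le I_{\rho_1}(A)+I_{\rho_2}(A)$. By (1), $I_{t\rho}(A)=tI_\rho(A)$ for $t>0$. Together these say that $\rho\mapsto I_\rho(A)$ is convex. ∎

## 3. Singular states and the other Wigner–Yanase requirements

The proof of the theorem is complete. Hansen also extends $I$ to singular states and bounds it by the variance [5, Theorem 3.8], again using the integral representation. These facts, and the other requirements discussed in [5, Section 3.1], need only scalar arguments.

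**Proposition.** *Let $f$ be symmetric and regular, and let $A,B$ be self-adjoint.*

1. *The map $\rho\mapsto I_\rho(A)$ extends to a continuous convex function on all density matrices.*
2. *We have $0\le I_\rho(A)\le\operatorname{Var}_\rho(A):=\operatorname{Tr}\rho A^2-(\operatorname{Tr}\rho A)^2$. If $\rho$ is pure, then $I_\rho(A)=\operatorname{Var}_\rho(A)$.*
3. *For density matrices $\rho$ and $\sigma$, we have $I_{\rho\otimes\sigma}(A\otimes1+1\otimes B)=I_\rho(A)+I_\sigma(B)$.*
4. *If $H=H^*$ commutes with $A$ and $\rho_t=e^{itH}\rho e^{-itH}$, then $I_{\rho_t}(A)=I_\rho(A)$.*

**Proof.** Put $w(x,y)=f(0)(x-y)^2c(x,y)$, so that

$$I_\rho(A)=\tfrac12\langle A,w(L_\rho,R_\rho)A\rangle=\tfrac12\sum_{i,j}w(p_i,p_j)|A_{ij}|^2. \tag{7}$$

The function $w$ is symmetric and homogeneous of degree one. Since $f$ is increasing, for $0<x\le y$ we have

$$0\le w(x,y)=\frac{f(0)}{f(x/y)}\cdot\frac{(y-x)^2}{y}\le y-x.$$

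So $w$ extends continuously to $[0,\infty)^2$, with $w(0,y)=w(y,0)=y$ and $0\le w(x,y)\le|x-y|$.

*Part 1.* Formula (7) now defines $I_\rho(A)$ for every density matrix. It is continuous in $\rho$, because $w$ is a uniform limit of polynomials on $[0,1]^2$. Convexity extends by continuity.

*Part 2.* Since $w(x,x)=0$, adding a scalar to $A$ changes neither $I_\rho(A)$ nor the variance. So assume $\operatorname{Tr}\rho A=0$. Then

$$0\le I_\rho(A)\le\tfrac12\sum_{i,j}(p_i+p_j)|A_{ij}|^2=\operatorname{Var}_\rho(A).$$

If $p=(1,0,\dots,0)$, then $w(p_i,p_j)=p_i+p_j$ unless $i=j=1$. That term contributes nothing, because $A_{11}=\operatorname{Tr}\rho A=0$.

*Part 3.* Let $q_k$ be the eigenvalues of $\sigma$, and use the product eigenbasis. Diagonal entries do not contribute to (7). The only off-diagonal entries of $A\otimes1+1\otimes B$ that can be nonzero are $A_{ij}$ at position $((i,k),(j,k))$ with $i\ne j$, and $B_{kl}$ at position $((i,k),(i,l))$ with $k\ne l$. Their weights are $q_kw(p_i,p_j)$ and $p_iw(q_k,q_l)$. Summing, and using $\sum_k q_k=\sum_i p_i=1$, gives the claim.

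*Part 4.* Formula (7) is unchanged when $\rho$ and $A$ are conjugated by the same unitary, and conjugation by $e^{itH}$ fixes $A$. ∎

The integral representations in [5], including the decomposition into $\lambda$-skew informations, are consequences of Löwner's theorem. We neither use nor reprove them.

## 4. Remarks

**Why no Jensen inequality is needed.** Petz's method uses the relation $UD^{-2}U^*=T^{-2}$, which compresses an operator on the larger space to the smaller one. Functional calculus does not commute with compression, and the operator Jensen inequality is needed to compare the two. Inequality (5) instead embeds the smaller operator in the larger space. Functional calculus commutes with this embedding, up to the nonnegative term containing $g(0)$, so monotonicity suffices. In Hansen's setting even that term vanishes, since $g(t)=t/f(t)$ and $f(0)>0$.

**What is used about $f$.** Inequality (2) needs neither symmetry nor regularity, so it also covers the unbounded skew informations of [1]. For $n\times n$ states, the proof uses monotonicity of $f$ only on matrices of size $2n^2$. For symmetric $f$, the continuity included in our definition is automatic, since $f(s)\le f(t)\le(t/s)f(s)$ for $s<t$.

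**The Wigner–Yanase–Dyson case.** This case follows without verifying that the Wigner–Yanase–Dyson kernel is a Morozova–Chentsov function. For $0<s<1$, take $f(t)=t^s$, which is operator monotone by the Löwner–Heinz inequality. Completing the square entrywise in (1) gives

$$\operatorname{Tr}A\rho^sA\rho^{1-s}=\max_{X\in M_n}\bigl\{2\operatorname{Re}\langle A,X\rangle-K_\rho(X)\bigr\}.$$

By (2) and homogeneity, the expression in braces is jointly concave in $(\rho,X)$. Its maximum over $X$ is therefore concave in $\rho$. Hence

$$-\tfrac12\operatorname{Tr}[\rho^s,A][\rho^{1-s},A]=\operatorname{Tr}\rho A^2-\operatorname{Tr}A\rho^sA\rho^{1-s}$$

is convex in $\rho$, as Lieb proved in [11].
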